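\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title{A Short Proof of Existence and Uniqueness for Systems of Variational
Inequalities with Interconnected Bilateral Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djehiche, Hamad\`ene and Morlais proved that the min-max system of a multiple
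modes switching game has a unique viscosity solution of polynomial growth, which
is continuous and is the limit of a decreasing penalization scheme. We prove this
theorem by one passage to the limit in a system without obstacles. Reflected
backward SDEs, Dynkin games and Perron's method are not needed. A few more lines
show that, under the same assumptions, the min-max and max-min systems have the
same solution.
\end{abstract}

\noindent\textbf{AMS Classification subjects}: 49L25, 49N70, 35K87, 60H30.

\medskip\noindent\textbf{Keywords}: Switching games, interconnected obstacles,
viscosity solutions, penalization, half-relaxed limits.

\section{Introduction}

This paper is about the Bellman--Isaacs system of a zero-sum game in which a
maximizer and a minimizer switch, at a cost, within finite sets of modes
$\Gamma^1$ and $\Gamma^2$. The unknown $v=(v^{ij})$ is indexed by
$(i,j)\in\Gamma^1\times\Gamma^2$, and the system reads
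\begin{equation}\label{minmax}
\left\{\begin{array}{l}
\min\Big\{v^{ij}-L^{ij}[v],\ \max\big\{v^{ij}-U^{ij}[v],\\[2pt]
\qquad\quad -\partial_tv^{ij}-\cL v^{ij}-f^{ij}(t,x,v,\sigma^\top D_xv^{ij})\big\}\Big\}=0
\quad\text{on }[0,T)\times\R^N,\\[4pt]
v^{ij}(T,x)=h^{ij}(x).
\end{array}\right.
\end{equation}
Here $\cL\phi=b\cdot D_x\phi+\frac12\Tr[\sigma\sigma^\top D^2_{xx}\phi]$ may be
degenerate, and the obstacles are built from the switching costs
$\underline g_{ik}(t,x)$ and $\bar g_{jl}(t,x)$:
\[
L^{ij}[v]=\max_{k\ne i}\,(v^{kj}-\underline g_{ik}),\qquad
U^{ij}[v]=\min_{l\ne j}\,(v^{il}+\bar g_{jl}).
\]

Elliptic systems of this kind in bounded domains were treated by Yamada (1987)
(\cite{Y}), by penalization, and by Ishii and Koike (1991) (\cite{IK}). Djehiche,
Hamad\`ene and Morlais (2015) (\cite{DHM}, Theorem 5.4) showed that
\eqref{minmax} has a unique viscosity solution of polynomial growth, that it is
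continuous, and that it is the decreasing limit $\bar v$ obtained by penalizing
the upper obstacle. They start from a doubly penalized backward SDE (BSDE). A
multidimensional comparison theorem and Peng's monotone limit theorem lead them to
obliquely reflected BSDEs, whose link with PDEs is taken from Hamad\`ene and
Morlais (2013) (\cite{HM}). They then obtain supersolutions from a Dynkin game and
conclude by Perron's method. The later proofs known to us, by Hamad\`ene and Zhao
(2015) (\cite{HZ}) for non-local operators and by Hamad\`ene and Mu (2020)
(\cite{HMu}) for cyclic switching, also combine reflected BSDEs with Perron's
method.

Our purpose is to give a short proof of the whole statement, which is
Theorem~\ref{main} below. We start from the same doubly penalized system, with a
weight $n$ on the lower obstacle and a weight $m$ on the upper one. Instead of
removing the penalties in turn, we remove them together, with $n/m\to\infty$. This
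ratio expresses the priority that \eqref{minmax} gives to the lower obstacle. The
half-relaxed limits of Barles and Perthame (1987) (\cite{BP}) are then a
subsolution and a supersolution, so comparison yields existence, continuity and
convergence at once. In \cite{DHM} the solutions of the one-obstacle problems also
provide the growth bound and the terminal condition. We get the first from an
explicit function with equal components, and the second from the lemma on loops
that the comparison result needs anyway. No theory of obstacle problems is
therefore assumed. We quote only the Feynman--Kac formula for ordinary BSDEs and
two general facts on jets.

Besides the scheme, we owe to \cite{DHM} the plan of the comparison proof, which
is to select a mode by a loop argument and then double the variables (see also
\cite{IK}). We give that proof in full, in a shorter form. For a scalar equation
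with two given obstacles, approximation by equations without obstacles appears in
Buckdahn and Li (2009) (\cite{BL}).

As a by-product, we show in Theorem~\ref{equal} that the solution of
\eqref{minmax} also solves
\begin{equation}\label{maxmin}
\left\{\begin{array}{l}
\max\Big\{v^{ij}-U^{ij}[v],\ \min\big\{v^{ij}-L^{ij}[v],\\[2pt]
\qquad\quad -\partial_tv^{ij}-\cL v^{ij}-f^{ij}(t,x,v,\sigma^\top D_xv^{ij})\big\}\Big\}=0
\quad\text{on }[0,T)\times\R^N,\\[4pt]
v^{ij}(T,x)=h^{ij}(x).
\end{array}\right.
\end{equation}
This was left open in \cite{DHM}. Djehiche, Hamad\`ene, Morlais and Zhao (2017)
(\cite{DHMZ}) observed that it suffices to order the two obstacles. They did so
under further assumptions, notably that the costs of one player are of class
$\mathcal C^{1,2}$. We have not found the general case in the literature.

Section 2 contains the assumptions and definitions, and Section 3 the penalized
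system. The comparison result is proved in Section 4, and the passage to the limit
is made in Section 5. The three quoted results are stated in the Appendix.

\section{Preliminaries and notation}

We write $Q=[0,T]\times\R^N$, $Q_0=[0,T)\times\R^N$ and $\xi=(t,x)$. The letters
$a$ and $c$ denote elements of $\Gamma=\Gamma^1\times\Gamma^2$. Inequalities,
maxima and limits in $\R^\Gamma$ are taken componentwise, $\one=(1,\dots,1)$, and
vectors and matrices carry the Euclidean norm. The class $\Pi_g$ consists of the
functions bounded in norm by $C(1+|x|^\gamma)$ for some $C,\gamma\ge0$. For
$a=(i,j)$ and $y\in\R^\Gamma$ we set
\[
L^a(\xi,y)=\max_{k\ne i}\big(y^{kj}-\underline g_{ik}(\xi)\big),\qquad
U^a(\xi,y)=\min_{l\ne j}\big(y^{il}+\bar g_{jl}(\xi)\big).
\]
We work under the assumptions of \cite{DHM}.
\begin{enumerate}
\item[\textbf{(H0)}] $b:Q\to\R^N$ and $\sigma:Q\to\R^{N\times d}$ are continuous,
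and Lipschitz in $x$ uniformly in $t$. In particular they grow at most linearly.
\item[\textbf{(H1)}] $f^a:Q\times\R^\Gamma\times\R^d\to\R$ is continuous in $\xi$
uniformly in $(y,z)$, and Lipschitz in $(y,z)$ uniformly in $\xi$. Moreover
$f^a(\cdot,0,0)\in\Pi_g$.
\item[\textbf{(H2)}] $f^a$ is non-decreasing in $y^c$ for each $c\ne a$.
\item[\textbf{(H3)}] $h$ is continuous, $h\in\Pi_g$, and
$L((T,x),h(x))\le h(x)\le U((T,x),h(x))$ for all $x$.
\item[\textbf{(H4)}] The costs are continuous, non-negative and in $\Pi_g$, and
there is \emph{no free loop} in the following sense. A move from $a=(i,j)$ leads
either to $c=(k,j)$, $k\ne i$, and then $\varphi_{ac}:=-\underline g_{ik}$, or to
$c=(i,l)$, $l\ne j$, and then $\varphi_{ac}:=\bar g_{jl}$. For every sequence of
moves $a_1\to\dots\to a_\ell\to a_1$ with $a_1,\dots,a_\ell$ distinct, the sum
$\varphi_{a_1a_2}+\dots+\varphi_{a_\ell a_1}$ vanishes nowhere on $Q$.
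\end{enumerate}

As in \cite{HZ}, it is convenient to allow an obstacle to be \emph{absent}, which
means $L\equiv-\infty$ or $U\equiv+\infty$. Everything up to and including
Proposition~\ref{limit} holds, with the same proofs, when one or both obstacles
are absent.

By (H1) and (H2) there is a constant $K$ such that
\begin{equation}\label{lip}
f^a(\xi,y,z)-f^a(\xi,y',z')\le K\Big(\max_c\,(y^c-y'^c)+|z-z'|\Big)
\qquad\text{whenever }y^a\ge y'^a,
\end{equation}
since replacing $y$ by $\max(y,y')$ can only increase the left side.

Let $\psi(t,x)=\theta e^{\lambda(T-t)}(1+|x|^2)^\gamma$ with $\theta,\gamma>0$. By
(H0), $|\cL\psi|+|\sigma^\top D_x\psi|\le C_\gamma\psi$, with $C_\gamma$
independent of $\theta$ and $\lambda$. So we can fix $\lambda=\lambda(\gamma)>0$
such that
\begin{equation}\label{weight}
-\partial_t\psi-\cL\psi\ \ge\ \psi+K\big(\psi+|\sigma^\top D_x\psi|\big)
\qquad\text{on }Q.
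\end{equation}
We call such a function $\psi$ a \emph{barrier}. Positive multiples of barriers
are barriers.

Let $\mathbb S^N$ be the space of symmetric $N\times N$ matrices. For
$\zeta=(p,q,M)\in\R\times\R^N\times\mathbb S^N$ we put
\begin{align*}
F^a(\xi,y,\zeta)&=-p-b(\xi)\cdot q-\tfrac12\Tr[\sigma\sigma^\top(\xi)M]
-f^a(\xi,y,\sigma^\top(\xi)q),\\
G^a(\xi,y,\zeta)&=\min\big\{y^a-L^a(\xi,y),\
\max\{y^a-U^a(\xi,y),\,F^a(\xi,y,\zeta)\}\big\}.
\end{align*}
For a smooth function $\phi$ we write
$\cD\phi=(\partial_t\phi,D_x\phi,D^2_{xx}\phi)$.

\begin{defn}[Jets]
Let $u:Q\to\R$ be upper semicontinuous (usc). The superjet $J^+u(\xi)$ is the set
of $(p,q,M)$ such that, as $(t',x')\to\xi$ in $Q$,
\[
u(t',x')\le u(\xi)+p(t'-t)+q\cdot(x'-x)+\tfrac12M(x'-x)\cdot(x'-x)
+o(|t'-t|+|x'-x|^2).
\]
The set $\bar J^+u(\xi)$ consists of the limits of sequences
$\zeta_r\in J^+u(\xi_r)$ with $\xi_r\to\xi$ and $u(\xi_r)\to u(\xi)$. For $w$
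lower semicontinuous (lsc), $J^-w=-J^+(-w)$ and $\bar J^-w=-\bar J^+(-w)$.
\end{defn}

\begin{defn}[Viscosity solutions]\label{defsol}
A function $u:Q\to\R^\Gamma$ with usc components is a \emph{subsolution} of
\eqref{minmax} if $u(T,\cdot)\le h$ and
\[
G^a(\xi,u(\xi),\zeta)\le0\qquad\text{for all }a\in\Gamma,\ \xi\in Q_0,\
\zeta\in\bar J^+u^a(\xi).
\]
A \emph{supersolution} is defined with lsc components, $\bar J^-$ and the reverse
inequalities. A locally bounded $v$ with $v(T,\cdot)=h$ is a \emph{viscosity
solution} if $v^*$ is a subsolution and $v_*$ is a supersolution, where $v^*(\xi)$
and $v_*(\xi)$ are the upper and lower limits of $v(\xi')$ as $\xi'\to\xi$,
$\xi'\in Q_0$. Solutions of \eqref{maxmin} are defined in the same way.
\end{defn}

One observation serves for all our passages to the limit. Let $H$ be one of
$y^a-L^a$, $y^a-U^a$, $F^a$, or be formed from them by minima and maxima. Then $H$
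is continuous, and non-increasing in $y^c$ for $c\ne a$. Hence, if
$(\xi_r,y_r^a,\zeta_r)\to(\xi,y^a,\zeta)$,
\begin{equation}\label{semi}
\begin{aligned}
\limsup y_r\le y\quad&\Longrightarrow\quad
\liminf H(\xi_r,y_r,\zeta_r)\ge H(\xi,y,\zeta),\\
\liminf y_r\ge y\quad&\Longrightarrow\quad
\limsup H(\xi_r,y_r,\zeta_r)\le H(\xi,y,\zeta).
\end{aligned}
\end{equation}
To see this, replace $y_r$ by $\max(y_r,y)$, respectively $\min(y_r,y)$, which
tends to $y$.

\begin{rem}\label{relax}
By \eqref{semi}, it is enough to check Definition~\ref{defsol} on $J^\pm$ instead
of $\bar J^\pm$. Moreover, a subsolution $u$ and a supersolution $w$ satisfy
\begin{equation}\label{constraints}
u\le\max(L[u],U[u])\quad\text{and}\quad w\ge L[w]\qquad\text{on }Q_0.
\end{equation}
Indeed, the inequality for $u^a$ is clear wherever $J^+u^a\ne\emptyset$. Given any
$\xi\in Q_0$, let $\xi_r$ maximize $u^a-r|\cdot-\,\xi|^2$ on a compact
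neighbourhood of $\xi$. Then $\xi_r\to\xi$, $u^a(\xi_r)\to u^a(\xi)$ and
$J^+u^a(\xi_r)\ne\emptyset$ for large $r$, so \eqref{semi} applies. The case of
$w$ is symmetric.
\end{rem}

\section{Systems of BSDEs and the approximation scheme}

For real $n,m\ge0$ we define, as in \cite{DHM},
\[
f^{a,n,m}(\xi,y,z)=f^a(\xi,y,z)+n\big(y^a-L^a(\xi,y)\big)^-
-m\big(y^a-U^a(\xi,y)\big)^+,
\]
where $s^\pm=\max(\pm s,0)$. The penalty of an absent obstacle is zero. Since the
costs are non-negative, \emph{both penalties vanish when $y$ is a multiple of
$\one$}, in particular at $y=0$. The family $f^{n,m}=(f^{a,n,m})_a$ again
satisfies (H1) and (H2).

Let $W$ be a $d$-dimensional Brownian motion. For $(t,x)\in Q$ let $(X,Y,Z)$ be
the square integrable adapted solution on $[t,T]$ of
\begin{equation}\label{bsde}
\left\{\begin{array}{ll}
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s,&X_t=x,\\[2pt]
dY^a_s=-f^{a,n,m}(s,X_s,Y_s,Z^a_s)\,ds+Z^a_s\cdot dW_s,\quad&Y^a_T=h^a(X_T),\quad
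a\in\Gamma,
\end{array}\right.
\end{equation}
and set $v^{n,m}(t,x)=Y_t$.

\begin{prop}\label{scheme}
The function $v^{n,m}$ is continuous, belongs to $\Pi_g$, and is a viscosity
solution of the system with generator $f^{n,m}$ and no obstacles, that is,
\begin{equation}\label{pen}
F^a(\cdot,v,\cD v^a)-n\,(v^a-L^a[v])^-+m\,(v^a-U^a[v])^+=0,\qquad v(T,\cdot)=h.
\end{equation}
There is a barrier $\psi_0$ such that, for all $n$ and $m$, $\psi_0\one$ is a
supersolution and $-\psi_0\one$ is a subsolution of \eqref{pen}.
\end{prop}

\begin{proof}
The first claim is the Feynman--Kac formula (Appendix A1). Choose a barrier with
$|f^a(\cdot,0,0)|\le\psi_0$ and $|h^a|\le\psi_0(T,\cdot)$ for all $a$. The
penalties vanish at $\pm\psi_0\one$, and \eqref{lip} and \eqref{weight} give
\[
\pm f^a(\cdot,\pm\psi_0\one,\pm\sigma^\top D_x\psi_0)
\le\psi_0+K(\psi_0+|\sigma^\top D_x\psi_0|)\le-\partial_t\psi_0-\cL\psi_0 .
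\]
So the required inequalities hold classically, hence in the viscosity sense.
\end{proof}

\section{A comparison result}

The absence of free loops enters only through the following lemma. It isolates the
argument of \cite{DHM}, Lemma 4.1, as a statement about two vectors. In this form
it will also give the terminal condition and Theorem~\ref{equal}.

\begin{lem}\label{loop}
Let $\xi\in Q$, and let $y,y'\in\R^\Gamma$ satisfy $y\le\max(L(\xi,y),U(\xi,y))$
and $y'\ge L(\xi,y')$. Then the maximum of $y^c-y'^c$ over $c\in\Gamma$ is
attained at some $a$ for which
\[
y^a>L^a(\xi,y)\qquad\text{and}\qquad y'^a<U^a(\xi,y').
\]
\end{lem}

\noindent Note that the hypothesis on $y$ is empty if $U$ is absent, and the one
on $y'$ is empty if $L$ is absent.

\begin{proof}
Suppose that no maximizer has both properties, and let $a$ be a maximizer. Then
there is a move $a\to c$ with
\[
y^a-y^c\le\varphi_{ac}(\xi)\le y'^a-y'^c .
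\]
Indeed, if $y^a\le L^a(\xi,y)$, take the move that attains $L^a(\xi,y)$ and use
$y'^a\ge L^a(\xi,y')$. Otherwise $y^a\le U^a(\xi,y)$ and $y'^a\ge U^a(\xi,y')$,
and we take the move that attains $U^a(\xi,y')$. Since $a$ is a maximizer, both
inequalities are equalities and $c$ is a maximizer too. Repeating this in the
finite set $\Gamma$, we find a loop on which $\varphi_{ac}(\xi)=y^a-y^c$ for every
move. These numbers add up to zero, which contradicts (H4).
\end{proof}

\begin{thm}\label{comparison}
If $u\in\Pi_g$ is a subsolution and $w\in\Pi_g$ is a supersolution of
\eqref{minmax}, then $u\le w$ on $Q$.
\end{thm}

\begin{proof}
Suppose that this fails.

\step{1}{Choice of a point and a mode.}
Take a barrier $\psi$ with $(|u|+|w|)/\psi\to0$ as $|x|\to\infty$, uniformly in
$t$. The usc function $\max_c(u^c-w^c)/\psi$ attains a positive maximum at some
$\xi_0$, and $\xi_0\in Q_0$ by the terminal conditions. After multiplying $\psi$
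by a constant, this maximum is $1$. Thus $u-w\le\psi\one$ on $Q$, and
\eqref{constraints} and Lemma~\ref{loop} give a mode $a$ such that
\begin{equation}\label{good}
u^a-w^a=\psi,\qquad u^a>L^a[u],\qquad w^a<U^a[w]\qquad\text{at }\xi_0 .
\end{equation}

\step{2}{Doubling of the variables.}
Let $\phi=\psi+|\cdot-\,\xi_0|^4$, and let $\cO$ be a compact neighbourhood of
$\xi_0$ in $Q_0$. For each $\alpha\ge1$ choose $\beta\ge\alpha$ so large that
\[
|b(t,x)-b(t',x)|+|\sigma(t,x)-\sigma(t',x)|\le1/\alpha
\qquad\text{if }(t,x)\in\cO\text{ and }\beta|t-t'|^2\le1 .
\]
Let $(\xi,\xi')$, which depends on $\alpha$, maximize over $\cO\times\cO$ the
function
\[
u^a(\xi)-\phi(\xi)-w^a(\xi')-\pi(\xi,\xi'),\qquad
\pi(\xi,\xi')=\tfrac\alpha2|x-x'|^2+\tfrac\beta2|t-t'|^2 .
\]
Comparing with $(\xi_0,\xi_0)$, we get
$0\le\pi(\xi,\xi')\le u^a(\xi)-\phi(\xi)-w^a(\xi')$. The right side is bounded, so
$\xi-\xi'\to0$ as $\alpha\to\infty$. Since $u^a-\phi-w^a$ vanishes at $\xi_0$ and
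is negative elsewhere, semicontinuity then gives
\[
\xi,\xi'\to\xi_0,\qquad\pi(\xi,\xi')\to0,\qquad
u^a(\xi)\to u^a(\xi_0),\qquad w^a(\xi')\to w^a(\xi_0).
\]
Put $p=\beta(t-t')$, $q=\alpha(x-x')$ and
$\delta=|b(\xi)-b(\xi')|+|\sigma(\xi)-\sigma(\xi')|$. For large $\alpha$ we have
$\delta\le C|x-x'|+1/\alpha$, so that $\delta|q|\to0$ and $\alpha\delta^2\to0$.

By \eqref{good} and \eqref{semi}, for large $\alpha$ we also have
$u^a(\xi)>w^a(\xi')$, $u^a(\xi)>L^a[u](\xi)$ and $w^a(\xi')<U^a[w](\xi')$. Let $M$
and $M'$ be the matrices that Appendix A2 provides for $u^a-\phi$ and $w^a$. The
sub- and supersolution properties reduce to
\[
F^a\big(\xi,u(\xi),(p,q,M)+\cD\phi(\xi)\big)\le0\le
F^a\big(\xi',w(\xi'),(p,q,M')\big).
\]
We subtract, apply \eqref{matrix} to the columns of $\sigma(\xi)$ and
$\sigma(\xi')$, and use \eqref{lip}. This yields
\begin{align*}
(-\partial_t\phi-\cL\phi)(\xi)\le{}&
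K\Big(\max_c\big(u^c(\xi)-w^c(\xi')\big)+|\sigma^\top D_x\phi|(\xi)\Big)\\
&+(1+K)\,\delta|q|+\tfrac32\alpha\delta^2
+\sup_{y,z}|f^a(\xi,y,z)-f^a(\xi',y,z)| .
\end{align*}
As $\alpha\to\infty$ the second line tends to $0$, and the upper limit of the
maximum over $c$ is at most $\psi(\xi_0)$. Since $\cD\phi(\xi_0)=\cD\psi(\xi_0)$,
we obtain $-\partial_t\psi-\cL\psi\le K(\psi+|\sigma^\top D_x\psi|)$ at $\xi_0$.
This contradicts \eqref{weight}.
\end{proof}

\begin{cor}\label{unique}
The system \eqref{minmax} has at most one viscosity solution in $\Pi_g$, and such
a solution is continuous.
\end{cor}

\begin{proof}
If $v$ and $\hat v$ are solutions in $\Pi_g$, then
$v^*\le\hat v_*\le\hat v^*\le v_*\le v^*$. So the four envelopes are one
continuous function. It agrees with $v$ and $\hat v$ on $Q_0$, and with $h$ at
$t=T$.
\end{proof}

\section{Viscosity solution of the system (\ref{minmax})}

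We now remove both penalties in a single limit.

\begin{prop}\label{limit}
Let $m_r\to\infty$ and $n_r/m_r\to\infty$. Then $v_r:=v^{n_r,m_r}$ converges,
locally uniformly on $Q$, to a continuous viscosity solution of \eqref{minmax}
that belongs to $\Pi_g$.
\end{prop}

\begin{proof}
Theorem~\ref{comparison}, with both obstacles absent, applies to \eqref{pen}.
Together with Proposition~\ref{scheme}, it gives $|v_r^a|\le\psi_0$ for all $a$
and $r$. Hence the half-relaxed limits
\[
u(\xi)=\limsup_{r\to\infty,\ \xi'\to\xi}v_r(\xi'),\qquad
w(\xi)=\liminf_{r\to\infty,\ \xi'\to\xi}v_r(\xi')\qquad(\xi,\xi'\in Q)
\]
belong to $\Pi_g$. The first is usc, the second is lsc, and $w\le u$. We shall
show that $u$ is a subsolution and $w$ is a supersolution of \eqref{minmax}.
Theorem~\ref{comparison} then gives $u=w$. So this function is a continuous
solution, and $v_r$ converges to it locally uniformly.

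\step{1}{The inequalities in $Q_0$.}
Let $\xi\in Q_0$ and $\zeta\in J^+u^a(\xi)$. By Appendix A3, along a subsequence
there are $\xi_r\to\xi$ and $\zeta_r\in J^+v^a_r(\xi_r)$ with $\zeta_r\to\zeta$
and $v_r^a(\xi_r)\to u^a(\xi)$. Put
\[
A_r=(v^a_r-L^a[v_r])(\xi_r),\qquad B_r=(v^a_r-U^a[v_r])(\xi_r),\qquad
F_r=F^a(\xi_r,v_r(\xi_r),\zeta_r),
\]
and let $A,B,F$ be the same quantities formed with $u,\xi,\zeta$. The sequences
$F_r$ and $B_r^+$ are bounded, and \eqref{pen} gives
\begin{equation}\label{key}
F_r-n_rA_r^-+m_rB_r^+\le0 .
\end{equation}
By \eqref{semi}, $A,B,F$ are at most the lower limits of $A_r,B_r,F_r$. If $A>0$,
then $A_r^-=0$ for large $r$, so $F_r\le0$ and $B_r^+\le-F_r/m_r\to0$. Thus
$F\le0$ and $B\le0$. In all cases $\min\{A,\max\{B,F\}\}\le0$.

For $\zeta\in J^-w^a(\xi)$ we use the same notation with $w$ in place of $u$. Now
\eqref{key} is reversed, and $A,B,F$ are at least the upper limits of
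$A_r,B_r,F_r$. Since $n_r/m_r\to\infty$,
\[
A_r^-\le\frac{F_r+m_rB_r^+}{n_r}\longrightarrow0,
\]
so $A\ge0$. If $B<0$, then $B_r^+=0$ for large $r$, so $F_r\ge0$ and $F\ge0$. Thus
$\min\{A,\max\{B,F\}\}\ge0$. By Remark~\ref{relax}, only the terminal conditions
remain to be checked.

\step{2}{The terminal conditions.}
Let $\xi=(T,x)$, and suppose that $u(\xi)\le h(x)$ fails. By (H3) we may apply
Lemma~\ref{loop}, with $U$ absent, to $y=u(\xi)$ and $y'=h(x)$. It gives a mode
$a$ with
\begin{equation}\label{bad}
u^a(\xi)>h^a(x)\qquad\text{and}\qquad u^a(\xi)>L^a[u](\xi).
\end{equation}
Along a subsequence there are $\eta_r\to\xi$ with $v_r^a(\eta_r)\to u^a(\xi)$. Let
\[
\phi_r(t',x')=\kappa_r^2\,(T-t')+\kappa_r|x'-x|^2\ \ge0,
\]
where $\kappa_r\to\infty$ so slowly that $\phi_r(\eta_r)\to0$. Let $\xi_r$
maximize $v_r^a-\phi_r$ over $[0,T]\times\{|x'-x|\le1\}$. Then
\[
v_r^a(\xi_r)-\phi_r(\xi_r)\ge v_r^a(\eta_r)-\phi_r(\eta_r)\longrightarrow
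u^a(\xi).
\]
Hence $\phi_r(\xi_r)$ is bounded, so $\xi_r\to\xi$, and then
$v_r^a(\xi_r)\to u^a(\xi)$ by the definition of $u$.

Let $r$ be large. Since $v_r(T,\cdot)=h$ and $h$ is continuous, the first
inequality in \eqref{bad} forces $\xi_r\in Q_0$. So \eqref{key} holds at $\xi_r$
with $\zeta_r=\cD\phi_r(\xi_r)$. The second inequality and \eqref{semi} give
$A_r>0$, and therefore $F_r\le0$. But $F_r\ge\kappa_r^2-C(1+\kappa_r)\to\infty$,
with $C$ independent of $r$. This contradiction shows that $u(T,\cdot)\le h$.

If $w(\xi)\ge h(x)$ fails, we apply Lemma~\ref{loop}, with $L$ absent, to $y=h(x)$
and $y'=w(\xi)$. It gives $a$ with $w^a(\xi)<h^a(x)$ and $w^a(\xi)<U^a[w](\xi)$.
At minimum points of $v_r^a+\phi_r$ we find in the same way that $B_r<0$, and so
$0\le F_r\le-\kappa_r^2+C(1+\kappa_r)$. This is again impossible for large $r$.
\end{proof}

The decreasing scheme of \cite{DHM} keeps the lower obstacle and penalizes the
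upper one. For $m\in\mathbb N$ it is the system
\begin{equation}\label{oneobs}
\min\big\{v^a-L^a[v],\ F^a(\cdot,v,\cD v^a)+m\,(v^a-U^a[v])^+\big\}=0,\qquad
v(T,\cdot)=h .
\end{equation}
We can now prove the main theorem of \cite{DHM}, including the solvability of
\eqref{oneobs}.

\begin{thm}\label{main}
Assume \textup{(H0)--(H4)}.
\begin{enumerate}
\item[(i)] The system \eqref{minmax} has a unique viscosity solution $v$ in
$\Pi_g$, and $v$ is continuous.
\item[(ii)] For each $m$, the limit $\bar v^m=\lim_{n\to\infty}v^{n,m}$ exists, is
continuous, and is the unique viscosity solution of \eqref{oneobs} in $\Pi_g$.
\item[(iii)] The sequence $(\bar v^m)$ is non-increasing and its limit $\bar v$
equals $v$. The convergence is locally uniform.
\end{enumerate}
\end{thm}

\begin{proof}
Claim (i) follows from Proposition~\ref{limit} and Corollary~\ref{unique}.

The system \eqref{oneobs} is \eqref{minmax} with generator $f^{0,m}$ and with the
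upper obstacle absent. Its approximation with parameters $(n,\sqrt n)$ is
$v^{n,m}$. So the same two results give (ii).

The function $\bar v^{m+1}$ is a subsolution of \eqref{oneobs}, hence
$\bar v^{m+1}\le\bar v^m$. Given $\xi\in Q$, choose $n_m\ge m^2$ with
$|v^{n_m,m}(\xi)-\bar v^m(\xi)|\le1/m$. By Proposition~\ref{limit} and (i),
$v^{n_m,m}(\xi)\to v(\xi)$. Thus $\bar v=v$, and Dini's theorem completes the
proof.
\end{proof}

\begin{rem}
In \cite{DHM}, $\bar v^m$ is introduced as the function that \cite{HM} associates
with a system of reflected BSDEs. That function is a viscosity solution of
\eqref{oneobs} in $\Pi_g$, so it is the one in (ii). This fact serves only to
match the notation of the two papers.
\end{rem}

Finally we turn to the max-min system. The next theorem contains \cite{DHM},
Theorem 5.5, and answers the question raised in the remark that follows it.

\begin{thm}\label{equal}
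Assume \textup{(H0)--(H4)}. The limit
$\underline v=\lim_{n\to\infty}\lim_{m\to\infty}v^{n,m}$ exists and is the unique
viscosity solution of \eqref{maxmin} in $\Pi_g$. Moreover $L[v]\le v\le U[v]$ and
$\underline v=\bar v=v$.
\end{thm}

\begin{proof}
Exchange the two players, and replace $f$ by $-f(\xi,-y,-z)$ and $h$ by $-h$.
Assumptions (H0)--(H4) are preserved. A function solves \eqref{maxmin} exactly
when its negative solves \eqref{minmax} for the new data, and $-v^{n,m}$ is the
new approximation with parameters $(m,n)$. So the first claim is
Theorem~\ref{main} for the new data.

By \eqref{constraints} and (H3), $L[v]\le v\le\max(L[v],U[v])$ on $Q$. We claim
that $v\le U[v]$, which is trivial if $\Gamma^2$ has one element. Otherwise fix
$\xi$, and put $y=v(\xi)$ and $y'=U(\xi,y)$. Since $y\ge L(\xi,y)$, for $k\ne i$
we have
\[
y'^{\,ij}=\min_{l\ne j}\big(y^{il}+\bar g_{jl}(\xi)\big)
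\ge\min_{l\ne j}\big(y^{kl}-\underline g_{ik}(\xi)+\bar g_{jl}(\xi)\big)
=y'^{\,kj}-\underline g_{ik}(\xi).
\]
Thus $y'\ge L(\xi,y')$. By Lemma~\ref{loop} with $U$ absent, $y^c-y'^c$ is maximal
at some $a$ with $y^a>L^a(\xi,y)$. For this $a$ we must have
$y^a\le U^a(\xi,y)=y'^a$. Hence $y\le y'$, as claimed.

If $B\le A$, then $\min\{A,\max\{B,F\}\}=\max\{B,\min\{A,F\}\}$ for every $F$.
Taking $A=v^a-L^a[v]\ge0$ and $B=v^a-U^a[v]\le0$, we see that the continuous
function $v$ is a viscosity solution of \eqref{maxmin}. By uniqueness,
$v=\underline v$.
\end{proof}

\section{Appendix}

\noindent\textbf{A1}. \emph{The Feynman--Kac formula for systems without
obstacles} (Pardoux and Peng (1992) (\cite{PP}), in the form given by Pardoux
(1998) (\cite{P})).

Assume (H0). Let $h:\R^N\to\R^\Gamma$ be continuous and in $\Pi_g$. For
$a\in\Gamma$, let $\tilde f^a:Q\times\R^\Gamma\times\R^d\to\R$ be continuous and
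uniformly Lipschitz in $(y,z)$, with $\tilde f^a(\cdot,0,0)\in\Pi_g$. Then
\eqref{bsde}, with $\tilde f^a$ in place of $f^{a,n,m}$, has a unique square
integrable adapted solution. The function $v(t,x)=Y_t$ is deterministic,
continuous and in $\Pi_g$, and it is a viscosity solution of
\[
-\partial_tv^a-\cL v^a-\tilde f^a(t,x,v,\sigma^\top D_xv^a)=0,\qquad
v(T,\cdot)=h .
\]
It makes no difference whether the viscosity inequalities are stated for $0<t<T$
or for $0\le t<T$. They extend to $t=0$ by adding $\pm\varepsilon/t$ to a strict
test function and letting $\varepsilon\to0$.

\bigskip\noindent\textbf{A2}. \emph{The Crandall--Ishii lemma} (\cite{CIL},
Theorem 3.2).

Let $u$ be usc and $w$ be lsc on $Q_0$, both real-valued, and let
$\alpha,\beta>0$. Suppose that
$u(\xi)-w(\xi')-\frac\alpha2|x-x'|^2-\frac\beta2|t-t'|^2$ has a local maximum,
relative to $Q_0\times Q_0$, at $(\xi,\xi')$. Put $p=\beta(t-t')$ and
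$q=\alpha(x-x')$. Then there are $M,M'\in\mathbb S^N$ such that
$(p,q,M)\in\bar J^+u(\xi)$, $(p,q,M')\in\bar J^-w(\xi')$ and
\begin{equation}\label{matrix}
Me\cdot e-M'e'\cdot e'\le3\alpha|e-e'|^2\qquad\text{for all }e,e'\in\R^N .
\end{equation}
This is the quoted theorem on the locally compact set $Q_0\subset\R^{1+N}$, with
$\varepsilon=1/\alpha$, where only the spatial blocks of the matrices are kept.

\bigskip\noindent\textbf{A3}. \emph{Jets of a half-relaxed limit} (the parabolic
form of \cite{CIL}, Proposition 4.3).

Let $v_r:Q\to\R$ be continuous and locally uniformly bounded, and let
$u(\xi)=\limsup_{r\to\infty,\,\xi'\to\xi}v_r(\xi')$. If $\xi\in Q_0$ and
$\zeta\in J^+u(\xi)$, then along a subsequence there are $\xi_r\to\xi$ and
$\zeta_r\in J^+v_r(\xi_r)$ with $\zeta_r\to\zeta$ and $v_r(\xi_r)\to u(\xi)$. The
same holds for lower limits and $J^-$.

Indeed, take $\phi\in\mathcal C^{1,2}$ with $\cD\phi(\xi)=\zeta$ such that $\xi$
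is the only maximum point of $u-\phi$ on a compact neighbourhood $\cO$ of $\xi$ in
$Q_0$. Pass to a subsequence with $\eta_r\to\xi$ and $v_r(\eta_r)\to u(\xi)$, and
let $\xi_r$ maximize $v_r-\phi$ on $\cO$. The inequality
$(v_r-\phi)(\xi_r)\ge(v_r-\phi)(\eta_r)$ gives $\xi_r\to\xi$ and
$v_r(\xi_r)\to u(\xi)$, and we take $\zeta_r=\cD\phi(\xi_r)$.

\end{document}
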